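\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\Oan}{\mathcal O}
\newcommand{\Der}{\operatorname{Der}}

\title{A Short Proof of the Non-existence of Negative Weight Derivations of Moduli Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moduli algebra of an isolated weighted homogeneous hypersurface singularity is graded, and Yau conjectured that all its derivations of negative degree vanish. This was recently proved by Ma and by Chen, Liu, Yau and Zuo. We give a shorter proof, valid over every field of characteristic zero. It rests on one fact: after the quadratic variables are removed, the gradient with respect to any subset of the variables is a surjective map when the other variables are generic.
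\end{abstract}

\section{Introduction}

Write $\Oan=\C\{x_1,\ldots,x_n\}$, $\partial_i=\partial/\partial x_i$ and $f_i=\partial_if$. A germ $f\in\Oan$ that vanishes at the origin and has an isolated critical point there gives two finite-dimensional algebras,
\[
M_f=\Oan/(f_1,\ldots,f_n),\qquad T_f=M_f/(f),
\]
the Milnor algebra and the moduli algebra. By the Mather--Yau theorem \cite{MY82}, $n$ and $T_f$ determine the hypersurface germ $\{f=0\}$ up to isomorphism.

Now let $f$ be weighted homogeneous of degree $d$, where $x_i$ has positive rational weight $w_i$. After rescaling, the weights are integers, and we denote the largest by $W$. Then $f$ is a polynomial, $T_f=M_f$ by Euler's formula, and this algebra is graded. For a graded algebra $A$, let $\Der(A)_k$ be the space of derivations over the ground field that map each $A_j$ into $A_{j+k}$.

Yau's conjecture states that $M_f$ has no such derivation with $k<0$, apart from zero. It was verified for $n\leq3$ by Chen, Xu and Yau \cite{CXY95}, for $n=4$ by Chen \cite{Chen95}, under a restriction on the weights by Yau and Zuo \cite{YZ16}, and for fewnomials of multiplicity at least five by Chen, Yau and Zuo \cite{CYZ19}. The general case was settled by Ma \cite{Ma26a} over $\C$, and by Chen, Liu, Yau and Zuo \cite{CLYZ26} over all fields of characteristic zero. Ma \cite{Ma26b} has since given a proof of Halperin's conjecture, the corresponding assertion for all positively graded Artinian complete intersections. We give a new proof of Yau's conjecture in the generality of \cite{CLYZ26}.

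\begin{maintheorem}
If $f\in\Oan$ is weighted homogeneous for positive weights and has an isolated critical point at $0$, then
\[
\Der(M_f)_k=0\qquad\text{for all }k<0.
\]
The same holds for $\K[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$ whenever $\K$ is a field of characteristic zero, $f$ is a weighted homogeneous polynomial over $\K$ for positive weights, and this quotient is finite dimensional.
\end{maintheorem}

The proof in \cite{Ma26a} uses orbits of locally nilpotent derivations, multiplicity theory and Varchenko's theorem on the $\mu$-constant stratum. The proof in \cite{Ma26b} passes to positive characteristic and combines differentials over discrete valuation rings with Frobenius powers. The simplest of the three is that of \cite{CLYZ26}. It builds a second derivation from the given one, composes its flow with weighted scaling, estimates the Jacobian matrix of the inverse flow along the resulting curve, and ends with the Koszul complex.

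The proof below needs no auxiliary derivation of negative weight, no flow, no matrix estimate and no regular sequence. Its intermediate result, Theorem~\ref{thm:onto}, concerns $f$ alone. It says that if $d>2W$, then for every $r$ the map
\[
(x_1,\ldots,x_r)\longmapsto(f_1,\ldots,f_r)
\]
is surjective over the algebraic closure of $\K(x_{r+1},\ldots,x_n)$. Otherwise there would be an arc going to infinity on which $f_1,\ldots,f_r$ stay bounded. By the chain rule, the whole gradient would grow at most linearly on this arc, and $d>2W$ forbids this. The Main Theorem then follows by evaluating at two points.

Several ideas are borrowed. The removal of quadratic variables goes back to Saito \cite{Sai71}. Both \cite{Ma26a} and \cite{CLYZ26} pass from a derivation $D$ to the polynomial $Df$, and both compare the growth of each coordinate along a curve with its weight. Differentiating $Df$ with respect to its heaviest variable is a step from \cite[Proposition~3.2]{CLYZ26}. Ideals generated by some of the partial derivatives are central to \cite{Ma26a}, whose Theorem~3.6 is the closest precursor of Theorem~\ref{thm:onto}. Differentiation with respect to generic parameters is the mechanism behind Teissier's idealistic Bertini theorem \cite{Tei77}, applied here at infinity. None of these results is assumed. To our knowledge, Theorem~\ref{thm:onto} and its use for this problem are new.

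We reduce to $d>2W$ in Section~\ref{sec:quadratic}, prove the surjectivity in Section~\ref{sec:onto}, and deduce the Main Theorem in Section~\ref{sec:main}. Appendix~\ref{app:local} recalls why $M_f$ can be computed with polynomials.

\section{Removal of quadratic variables}\label{sec:quadratic}

Fix a field $\K$ of characteristic zero. Let $S=\K[x_1,\ldots,x_n]$ and $\m=(x_1,\ldots,x_n)$. Let $S_e$ be the part of $S$ of weighted degree $e$, which is zero for $e<0$. In this section and the next, we assume that
\[
f\in S_d\cap\m^2,\qquad J=(f_1,\ldots,f_n),\qquad A=S/J,\qquad \dim_\K A<\infty.
\]
Since $A$ vanishes in large degrees, $J$ contains a power of every variable. Taking homogeneous components shows that every $p\in J\cap S_e$ can be written as
\begin{equation}\label{eq:hom}
p=\sum_jb_jf_j,\qquad b_j\in S_{e-d+w_j}.
\end{equation}

\begin{lemma}\label{lem:quadratic}
Either $A=\K$, or $f$ can be replaced by a polynomial in a subset of the variables, without changing the graded algebra $A$, so that $d>2W$.
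\end{lemma}

\begin{proof}
Suppose that $f\notin\m^3$. If $f$ contains a monomial $x_i^2$, put $I=\{i\}$. Otherwise it contains some $x_ix_j$ with $i\ne j$, and we put $I=\{i,j\}$. In both cases the matrix $(\partial_a\partial_bf(0))_{a,b\in I}$ is invertible, so the $n$ homogeneous polynomials
\[
f_a\quad(a\in I),\qquad x_l\quad(l\notin I)
\]
span $\m/\m^2$. By induction on the degree they generate the algebra $S$, and hence they are algebraically independent. Thus there is a graded homomorphism $\pi:S\to S'=\K[x_l:l\notin I]$ that is the identity on $S'$ and has kernel $(f_a:a\in I)$. For $l\notin I$, the chain rule gives
\[
\partial_l\pi(f)=\pi(f_l)+\sum_{a\in I}\pi(f_a)\,\partial_l\pi(x_a)=\pi(f_l).
\]
So $A$ is the quotient of $S'$ by the partial derivatives of $\pi(f)$, and $\pi(f)$ satisfies the same assumptions as $f$. Repeat until no variable is left, in which case $A=\K$, or until $f\in\m^3$.

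In the second case, choose $i$ with $w_i=W$. As $J$ contains a power of $x_i$, some $f_j$ contains a monomial $x_i^m$. Here $m\geq2$, because $f_j\in\m^2$. Hence $d=mW+w_j>2W$.
\end{proof}

\section{Maps given by selected partial derivatives}\label{sec:onto}

Let $L$ be an algebraically closed field. For $u\in L((t))$, let $\nu(u)=-\operatorname{ord}_tu$ be the order of its pole, with $\nu(0)=-\infty$.

The first lemma is a form of the familiar fact that a proper polynomial self-map of affine space is surjective. Its proof uses two standard results \cite[Sections~I.1, I.6 and~II.6]{Har77}. A nonempty subset of $L^r$ defined by $r-1$ polynomial equations has positive dimension. An irreducible curve has a smooth projective model, on which every nonconstant rational function has a zero and a pole.

\begin{lemma}\label{lem:arc}
If a polynomial map $\Phi:L^r\to L^r$ is not surjective, then there is $y\in L((t))^r$ such that $y\notin L[[t]]^r$ and $\Phi(y)\in L[[t]]^r$.
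\end{lemma}

\begin{proof}
Choose $c$ outside the image and put $v=\Phi(0)-c\ne0$. The preimage of the line $c+Lv$ contains $0$ and is defined by $r-1$ equations, so it contains a closed irreducible curve $C$. On $C$ we have $\Phi=c+\lambda v$, where $\lambda$ is a polynomial function without zeros. By the Nullstellensatz, $1/\lambda$ is also a polynomial function on $C$.

Choose a point $P$ of the smooth projective model of $C$ as follows. If $\lambda$ is constant, take a pole of a nonconstant coordinate function. Otherwise take a zero of $\lambda$; then $1/\lambda$ has a pole at $P$, and hence so does some coordinate function. In both cases $\lambda$ is regular at $P$. Expanding the coordinate functions in a local parameter $t$ at $P$ gives $y$.
\end{proof}

For $0\leq r\leq n$, let $L_r$ be an algebraic closure of $\K(x_{r+1},\ldots,x_n)$. We view elements of $S$ as polynomials in $x_1,\ldots,x_r$ with coefficients in $L_r$, and thus as functions on $(L_r)^r$.

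\begin{theorem}\label{thm:onto}
If $d>2W$, then for every $r$ the map
\[
(f_1,\ldots,f_r):(L_r)^r\longrightarrow(L_r)^r
\]
is surjective.
\end{theorem}

\begin{proof}
Suppose not. Write $L=L_r$, take $y$ from Lemma~\ref{lem:arc}, and put
\[
\gamma=(y_1,\ldots,y_r,x_{r+1},\ldots,x_n)\in L((t))^n,\qquad N=\max_i\nu(\gamma_i)>0.
\]
The series $f_1(\gamma),\ldots,f_r(\gamma)$ have no pole. We first show that
\begin{equation}\label{eq:linear}
\nu(f_j(\gamma))\leq N\qquad\text{for all }j.
\end{equation}
Let $\theta$ be a $\K$-derivation of $L((t))$ that does not increase $\nu$. Then $\nu(f_i(\gamma)\theta(y_i))\leq N$ for $i\leq r$, so the chain rule gives
\begin{equation}\label{eq:chain}
\theta\bigl(f(\gamma)\bigr)\equiv\sum_{j>r}f_j(\gamma)\,\theta(x_j)\pmod{t^{-N}L[[t]]}.
\end{equation}
For $\theta=t\,\partial/\partial t$ the right side is zero. This derivation preserves the order of a pole in characteristic zero, so $\nu(f(\gamma))\leq N$. Next fix $j>r$. The derivation $\partial_j$ of $\K(x_{r+1},\ldots,x_n)$ extends to the separable algebraic extension $L$. Let $\theta$ apply this extension to each coefficient of a Laurent series. The right side of \eqref{eq:chain} is now $f_j(\gamma)$, and the left side has $\nu\leq\nu(f(\gamma))\leq N$. This proves \eqref{eq:linear}.

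Now choose $i$ for which $\rho=\nu(\gamma_i)/w_i$ is largest. Then $\rho>0$, $N\leq\rho W$, and $\nu(b(\gamma))\leq\rho e$ for every $b\in S_e$. Take a power $x_i^m\in J$, write it as in \eqref{eq:hom}, and evaluate at $\gamma$. By \eqref{eq:linear},
\[
\rho mw_i=\nu(\gamma_i^m)\leq\rho(mw_i-d+W)+N\leq\rho(mw_i-d+2W).
\]
Hence $d\leq2W$, contrary to the hypothesis.
\end{proof}

\begin{remark}
Evaluating at a common zero of $f_1,\ldots,f_r$ gives
\[
\sqrt{(f_1,\ldots,f_r)}\cap\K[x_{r+1},\ldots,x_n]=\{0\}
\]
for any ordering of the variables. This contains \cite[Theorem~3.6]{Ma26a}. The hypothesis $d>2W$ cannot be dropped, as $f=x_1x_2$ shows. Nor can the last variables be specialized arbitrarily. The cubic $x_1x_3^2+x_1^2x_2+x_2^2x_4+x_4^3$ has an isolated critical point, but at $(x_3,x_4)=(1,0)$ it becomes $x_1+x_1^2x_2$, whose gradient never vanishes.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

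\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:analytic}, it suffices to treat a finite-dimensional algebra $A=S/J$ over $\K$. If $f$ has a linear term, then some $f_i$ is a nonzero constant and $A=0$. If $A=\K$, it has no nonzero derivation. By Lemma~\ref{lem:quadratic}, we may therefore assume that $f\in\m^2$ and $d>2W$. Number the variables so that $w_1\geq\cdots\geq w_n$.

Suppose that $0\ne\delta\in\Der(A)_{-s}$ with $s>0$. Choose $h_j\in S_{w_j-s}$ representing the image under $\delta$ of the class of $x_j$, and put
\[
D=\sum_jh_j\partial_j,\qquad g=Df=\sum_jh_jf_j\in S_{d-s}.
\]
By the Leibniz rule $D$ lifts $\delta$, so $D\ne0$ and $D(J)\subseteq J$. Consequently
\[
\partial_ig=D(f_i)+\sum_j(\partial_ih_j)f_j\in J\qquad\text{for all }i.
\]

Let $r$ be the largest index with $h_r\ne0$. Since $h_r$ has degree less than $w_r$, it does not involve $x_1,\ldots,x_r$, so it is a nonzero element of $L_r$. Theorem~\ref{thm:onto} gives a point of $(L_r)^r$ at which $(f_1,\ldots,f_r)=(0,\ldots,0,1)$. The value of $g$ at this point is $h_r$. Thus $g\ne0$, and $g$ is nonconstant because $g\in J\subseteq\m$.

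Let $i$ be the smallest index with $\partial_ig\ne0$. Then $g$ does not involve $x_1,\ldots,x_{i-1}$, so $\partial_ig$ is a nonzero element of $L_{i-1}$. On the other hand, $\partial_ig\in J$ has degree $d-s-w_i$, which is less than the degree $d-w_j$ of $f_j$ for every $j\geq i$. By \eqref{eq:hom},
\[
\partial_ig\in(f_1,\ldots,f_{i-1}).
\]
This is impossible for $i=1$. For $i>1$, Theorem~\ref{thm:onto} gives a common zero of $f_1,\ldots,f_{i-1}$ in $(L_{i-1})^{i-1}$, and evaluation there gives $\partial_ig=0$. This contradiction completes the proof.
\end{proof}

\appendix
\section{Local algebras}\label{app:local}

\begin{lemma}\label{lem:analytic}
Let $\K=\C$, and let $f\in S_d$ have an isolated critical point at $0$. Then $S/J$ is finite dimensional and the natural map $S/J\to M_f$ is an isomorphism.
\end{lemma}

\begin{proof}
By the analytic Nullstellensatz, $\m^m\subseteq J\Oan$ for some $m$. Write a monomial in $\m^m$ as $\sum_jb_jf_j$ with $b_j\in\Oan$, and take the weighted homogeneous component of the degree of that monomial. The components of the $b_j$ are polynomials, so $\m^m\subseteq J$. Hence $S/J$ and $M_f$ are both the quotient of the finite-dimensional algebra $S/\m^m=\Oan/\m^m\Oan$ by the image of $J$.
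\end{proof}

\begin{thebibliography}{99}

\bibitem{CLYZ26}
B.~Chen, Z.~Liu, S.~S.-T.~Yau and H.~Zuo,
\emph{Non-existence of negative weight derivations on Jacobian algebras},
arXiv:2610.25615 (2026).

\bibitem{Chen95}
H.~Chen,
\emph{On negative weight derivations of the moduli algebras of weighted homogeneous hypersurface singularities},
Math. Ann. \textbf{303} (1995), 95--107.

\bibitem{CXY95}
H.~Chen, Y.-J.~Xu and S.~S.-T.~Yau,
\emph{Nonexistence of negative weight derivation of moduli algebras of weighted homogeneous singularities},
J. Algebra \textbf{172} (1995), 243--254.

\bibitem{CYZ19}
H.~Chen, S.~S.-T.~Yau and H.~Zuo,
\emph{Non-existence of negative weight derivations on positively graded Artinian algebras},
Trans. Amer. Math. Soc. \textbf{372} (2019), 2493--2535.

\bibitem{Har77}
R.~Hartshorne,
\emph{Algebraic Geometry},
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Ma26a}
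G.~Ma,
\emph{Non-existence of negative weight derivations of the moduli algebras of isolated weighted homogeneous hypersurface singularities},
arXiv:2610.25177 (2026).

\bibitem{Ma26b}
G.~Ma,
\emph{The Halperin conjecture and negative derivations of weighted Artinian complete intersection algebras},
arXiv:2612.21004 (2026).

\bibitem{MY82}
J.~N.~Mather and S.~S.-T.~Yau,
\emph{Classification of isolated hypersurface singularities by their moduli algebras},
Invent. Math. \textbf{69} (1982), 243--251.

\bibitem{Sai71}
K.~Saito,
\emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen},
Invent. Math. \textbf{14} (1971), 123--142.

\bibitem{Tei77}
B.~Teissier,
\emph{The hunting of invariants in the geometry of discriminants},
in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 565--678.

\bibitem{YZ16}
S.~S.-T.~Yau and H.~Zuo,
\emph{Derivations of the moduli algebras of weighted homogeneous hypersurface singularities},
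J. Algebra \textbf{457} (2016), 18--25.

\end{thebibliography}

\end{document}
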